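\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{nproblem}{Problem}
\newtheorem*{nnotation}{Notation}
\newtheorem*{thmA}{Theorem~1.1}
\newtheorem*{thmB}{Theorem~1.2}
\newtheorem*{thmC}{Theorem~1.3}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\CC}{\mathrm{AC}_\omega}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Emb}{\mathrm{Emb}}
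\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\len}{\mathrm{lg}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\conc}{{}^\frown}
\newcommand{\step}[2]{\begin{enumerate}\item[$(*_{#1})$] #2\end{enumerate}}

\begin{document}

\begin{abstract}
We study how much choice is needed to construct large abelian groups with few endomorphisms. First, $\ZF$ proves that there are arbitrarily large indecomposable abelian groups: for each infinite ordinal $\lambda$ we define one of size $\lambda^{\aleph_0}$, which is also absolutely Hopfian. Second, given countable choice, the existence of arbitrarily large endorigid abelian groups and the existence of arbitrarily large co-Hopfian abelian groups are both equivalent to the non-existence of Berkeley cardinals. Third, under the axiom of determinacy every abelian group of size $\aleph_1$ is a direct sum of $\aleph_1$ non-zero subgroups. So, if determinacy is consistent, Shelah's theorem that indecomposable abelian groups exist in all infinite cardinalities is unprovable in $\ZF+\DC$, already at $\aleph_1$.
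\end{abstract}

\title[Indecomposable and (co-)Hopfian Groups without Choice]{On the Existence of Indecomposable and (co-)Hopfian Abelian Groups without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

All groups in this paper are abelian. A non-zero group is \emph{indecomposable} if it is not the direct sum of two non-zero subgroups, that is, if $0$ and $\id$ are its only idempotent endomorphisms. A group is \emph{Hopfian} if its surjective endomorphisms are injective, and \emph{co-Hopfian} if its injective endomorphisms are surjective. A non-zero torsion-free group is \emph{endorigid} if each of its endomorphisms is multiplication by an integer; such a group is indecomposable and Hopfian. How large groups with these properties can be is one of the classical questions of the theory.

In $\ZFC$ there is no bound. After Fuchs \cite{Fuchs} had constructed indecomposable groups up to the first measurable cardinal, Shelah \cite{Sh44} obtained endorigid groups in all infinite cardinalities. Prze\'zdziecki \cite{Prz} later derived this theorem from an almost full embedding of the category of graphs into the category of groups. Arbitrarily large co-Hopfian groups, whose existence was asked for by Paolini and Shelah \cite{PS}, were constructed by Asgharzadeh, Golshani and Shelah \cite{AGS1}.

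These proofs depend on partitions into stationary sets, on ladder systems or on Black Boxes, and Paolini and Shelah \cite{PS} raise the question of how far such constructions can be made effective. They follow Nadel \cite{Nadel} in taking this to mean that the group keeps its property in all forcing extensions, in which case it is said to have the property \emph{absolutely}. They build absolutely Hopfian groups of all infinite sizes, whereas absolutely endorigid groups exist only below the first $\omega$-Erd\H{o}s cardinal \cite{ES,GS}. A second meaning of effectiveness, pointed out in \cite{AGS2}, is provability without the axiom of choice, and this is our subject. The only earlier attempt we know of is the preprint \cite{ShExp}, which announces a choice-free construction of large groups having absolutely no automorphisms except $\pm\id$. Such groups would be absolutely indecomposable, a conclusion which the later paper \cite{PS} treats as unproved. We make no use of \cite{ShExp}.

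\begin{nnotation}
We work in $\ZF$. The axioms of countable choice, dependent choice and determinacy are denoted by $\CC$, $\DC$ and $\AD$. We say that there are \emph{arbitrarily large} groups with a given property if every ordinal can be mapped injectively into a group with that property.
\end{nnotation}

The existence theorems above thus lead to three questions.

\begin{nproblem}
\begin{enumerate}
\item Can arbitrarily large indecomposable groups be constructed without the axiom of choice?
\item What is needed to get arbitrarily large endorigid, or co-Hopfian, groups?
\item Can the size of an indecomposable group be prescribed without the axiom of choice? In particular, must there be one of size $\aleph_1$?
\end{enumerate}
\end{nproblem}

Each question is addressed by one of the following theorems.

\begin{theorem}\label{thA}
For every infinite ordinal $\lambda$ there is a torsion-free group of size $\lambda^{\aleph_0}$, definable from $\lambda$, which is indecomposable and absolutely Hopfian. If $\CC$ holds, then every set injects into an indecomposable torsion-free group.
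\end{theorem}

\begin{theorem}\label{thB}
Assume $\CC$. The following are equivalent:
\begin{enumerate}
\item[(a)] there are arbitrarily large endorigid groups;
\item[(b)] there are arbitrarily large groups with no automorphisms except $\pm\id$;
\item[(c)] there are arbitrarily large co-Hopfian groups;
\item[(d)] there is no Berkeley cardinal.
\end{enumerate}
If they hold, then every set injects into an endorigid group and into a co-Hopfian group. Each of (a), (b), (c) implies (d) even without $\CC$.
\end{theorem}

\begin{theorem}\label{thC}
Under $\AD$, every group of size $\aleph_1$ is a direct sum of $\aleph_1$ non-zero subgroups. Hence, if $\ZF+\AD$ is consistent, then $\ZF+\DC$ does not prove that there is an indecomposable group of size $\aleph_1$.
\end{theorem}

Some comments are in order. In Theorem~\ref{thA} we make no attempt to kill endomorphisms, which is where choice is normally spent. The endomorphism ring of our group is the monoid ring of all increasing maps $\lambda\to\lambda$, and this large ring turns out to have no non-trivial idempotents. In $\ZFC$ the realization of such monoid rings is due to Prze\'zdziecki \cite{Prz}. Our group is different and is written down explicitly, but the argument with a support of maximal size in Claim~\ref{monoid} is the one used in \cite{Prz}. The Hopfian property is obtained by triangularity, as in \cite{PS}. Theorems~\ref{thB} and \ref{thC} locate the limits of Theorem~\ref{thA}: to replace ``indecomposable'' by ``endorigid'' one has to refute Berkeley cardinals, and to replace $\lambda^{\aleph_0}$ by $\lambda$ one has to refute $\AD$.

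Berkeley cardinals (Definition~\ref{berk}) were introduced by Woodin and are studied in \cite{BKW}. In $\ZFC$ they are excluded by Kunen's theorem \cite{Kunen}, so Theorem~\ref{thB} yields in particular large co-Hopfian groups with no Black Box. We take no position on their consistency with $\ZF$. The theorem says that deriving any of (a)--(c) from $\CC$ and deriving (d) from $\CC$ are the same problem. For graphs, a characterization of proto-Berkeley cardinals by a failure of rigidity was given by Mohammd \cite{Moh}. Clause (b) has no analogue there, since well-orders have no non-trivial automorphisms.

As for Theorem~\ref{thC}, it is known from work of Solovay that under $\AD$ every structure on $\omega_1$ has a non-trivial self-embedding. Blue and Sargsyan \cite{BS} extended this, under $\AD^+$, to all uncountable ordinals below $\Theta$. The use of indiscernibles to produce endomorphisms of groups is credited to Schimmerling in \cite{ES}. Self-embeddings alone do not decompose a group, as the groups of Theorem~\ref{thA} show. We obtain projections as infinite alternating sums of them. We do not know whether, under $\AD^+$, Theorem~\ref{thC} holds for all uncountable alephs below $\Theta$. We also leave open whether $\CC$ can be omitted from Theorem~\ref{thB} and from the second part of Theorem~\ref{thA}.

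Section~2 fixes notation and quotes the set theory that we need. Theorems~\ref{thA}, \ref{thB} and \ref{thC} are proved in Sections~3, 4 and 5, respectively.

\section{Notation and preliminaries}

No form of choice is used below unless it is named. The only substantial results which the main arguments take from the literature are Facts~\ref{factB} and \ref{factAD}.

\begin{notation}
\begin{enumerate}
\item For a subring $R$ of $\Q$ and a set $X$, we write $RX$ for the free $R$-module with basis $X$. For $v\in RX$, the finite set of basis elements occurring in $v$ is $\supp(v)$. If $E$ is a monoid, $\Z[E]$ is its monoid ring.
\item The letters $p,q$ denote primes, and $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$. For a group $G$ we let $G[m]=\{x\in G: mx=0\}$.
\item $A^{<\omega}$ and $A^{\leq\omega}$ are the sets of sequences from $A$ of finite length and of length at most $\omega$. The length of $x$ is $\len(x)$, and $x\conc y$ denotes concatenation. By $\lambda^{\aleph_0}$ we mean the size of the set of $\omega$-sequences from $\lambda$.
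\item Sequences of ordinals of a fixed length are linearly ordered by first difference. This order, $<_\lex$, is a well-order when the length is finite.
\end{enumerate}
\end{notation}

\begin{definition}
A \emph{structure} is a non-empty set $A$ with a finite or $\omega$-indexed list of finitary relations. We write $\Emb(A)$ for the monoid of injective maps $A\to A$ which preserve each of the relations and its complement.
\end{definition}

\begin{observation}\label{basic}
\begin{enumerate}
\item If $\lambda$ is an ordinal and $\sigma\in\Emb(\lambda,<)$, then $\sigma(\xi)\geq\xi$ for all $\xi<\lambda$.
\item If $\theta$ is a limit ordinal and $j:V_\theta\to V_\theta$ is elementary and fixes all ordinals, then $j=\id$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) is clear. For (2), use induction on rank. The set $j(x)$ has the same rank as $x$, and for $y$ of smaller rank we have $y\in j(x)$ iff $j(y)\in j(x)$ iff $y\in x$.
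\end{proof}

\begin{definition}\label{berk}
A cardinal $\delta$ is \emph{proto-Berkeley} if for every transitive set $M$ with $\delta\in M$ there is an elementary $j:M\to M$ which moves an ordinal below $\delta$. It is \emph{Berkeley} if, in addition, the least ordinal moved by $j$ can always be required to exceed any given $\eta<\delta$.
\end{definition}

\begin{fact}[\cite{BKW}]\label{factB}
\begin{enumerate}
\item The least proto-Berkeley cardinal, if there is one, is Berkeley.
\item If $\delta$ is proto-Berkeley, $\theta>\delta$ is a limit ordinal and $a\in V_\theta$, then some elementary $j:V_\theta\to V_\theta$ fixes $a$ and moves an ordinal below $\delta$.
\end{enumerate}
\end{fact}

Clause (2) is the definition applied to $M=V_\theta\cup\{\{a\}\times V_\theta\}$, in which both $V_\theta$ and $a$ are definable.

\begin{fact}[Solovay, Silver]\label{factAD}
Assume $\AD$ and let $Z\subseteq\omega_1\times\omega_1\times\omega_1$. There are a real $r$, an ordinal $\theta>\omega_1$ with $Z\in L_\theta[r]$, and a set $I\subseteq\theta$ such that, for $N=(L_\theta[r],\in,r)$:
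\begin{enumerate}
\item $I$ is a set of order indiscernibles for $N$, and $I\cap\omega_1$ has order type $\omega_1$;
\item every element of $N$ is definable in $N$ from finitely many members of $I$;
\item every increasing map $I\to I$ extends to a unique elementary map $N\to N$.
\end{enumerate}
\end{fact}

\begin{proof}
Under $\AD$ every subset of $\omega_1$ is constructible from a real and every real has a sharp \cite[\S 28]{Kan}. Take $r$ with $Z\in L[r]$, a large enough cardinal $\theta$, and the Silver indiscernibles for $L[r]$ below $\theta$ \cite[\S 9]{Kan}. Silver's theory is applied here inside the $\ZFC$ model $L[r^\#]$, where $\omega_1^V$ and $\theta$ are uncountable cardinals.
\end{proof}

\section{Indecomposable abelian groups in $\ZF$}

This section is devoted to Theorem~\ref{thA}. We attach a torsion-free group $F(A)$ to each structure $A$ and compute its endomorphism ring in Claims~\ref{coding} and \ref{monoid}. Claims~\ref{noidem} and \ref{hopf} then deal with idempotents and with surjections.

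\begin{definition}\label{defF}
Let $A$ be a structure, $X=A^{\leq\omega}$ and $L=\Z X$.
\begin{enumerate}
\item The \emph{basic operators} are the following endomorphisms of $L$:
\begin{enumerate}
\item for $n\leq\omega$, the map which fixes the members of $A^n$ and sends the other members of $X$ to $0$;
\item for $n<\omega$ and an atomic formula $\varphi(v_0,\dots,v_{n-1})$, possibly an equality, the map which fixes those $x\in A^n$ that satisfy $\varphi$ and sends the other members of $X$ to $0$;
\item for $w\in\omega^{<\omega}$, the map which sends $x\in X$ to $x\circ w$ if all entries of $w$ are below $\len(x)$, and to $0$ otherwise.
\end{enumerate}
\item $C(A)$ is the ring of those $f\in\End(L)$ which commute with all basic operators. We also write $f$ for the linear extension of $f$ to $\Q X$.
\item List the basic operators, in a fixed way, as $(T_p : p\geq 7)$, and let $T_3=0$ and $T_5=\id$. For $x\in X$ define elements of $L\oplus L$ by
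$$u_{2,x}=(0,x),\qquad u_{p,x}=(x,T_p(x))\quad\text{for $p$ odd},$$
and let $U_p$ be the free group with basis $\{u_{p,x}:x\in X\}$.
\item $F(A)=\sum_p \Z[1/p]\,U_p\leq \Q X\oplus\Q X$.
\end{enumerate}
\end{definition}

Note that $F(A)$ contains $U_2+U_3=L\oplus L$, so $A$ injects into $F(A)$. The next claim is the classical coding of distinguished subgroups by divisibility, cf.\ \cite{Corner} and \cite[Section~5]{GS}. We prove it to show that no choice is involved.

\begin{claim}\label{coding}
The map $f\mapsto (f\oplus f)\restriction F(A)$ is a ring isomorphism from $C(A)$ onto $\End(F(A))$.
\end{claim}

\begin{proof}
Let $F=F(A)$. If $f\in C(A)$, then $f\oplus f$ preserves every $U_p$, hence $F$. So the map is an injective ring homomorphism. Now let $g\in\End(F)$ and extend it linearly to $\Q X\oplus\Q X$. Put $W_2=L\oplus 0$ and $W_p=0\oplus L$ for odd $p$, so that $L\oplus L=U_p\oplus W_p$ for all $p$.
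\step{1}{$F\subseteq \Q U_p\oplus\Z_{(p)}W_p$ for every $p$.}
[Why? For $q\neq p$ we have $\Z[1/q]U_q\subseteq\Z_{(p)}(L\oplus L)=\Z_{(p)}U_p\oplus\Z_{(p)}W_p$.]
\step{2}{$g(U_p)\subseteq\Q U_p$ for every $p$.}
[Why? If $u\in U_p$, then $g(u)$ is divisible in $F$ by all powers of $p$. By $(*_1)$ the same is true of its component in the free $\Z_{(p)}$-module $\Z_{(p)}W_p$, so that component is $0$.]
\step{3}{$g=f\oplus f$ for a linear map $f:\Q X\to\Q X$ which commutes with each $T_p$.}
[Why? By $(*_2)$ for $p=2,3$ we have $g=f\oplus f'$. For $p\geq5$, $(*_2)$ says that $f'T_p=T_pf$. The case $p=5$ gives $f'=f$.]

\smallskip\noindent
Finally let $x\in X$. For each $p$, the map $g$ sends the copy of $x$ in $W_p$ into $F\cap\Q W_p$, which is contained in $\Z_{(p)}W_p$ by $(*_1)$. Hence $f(x)\in\bigcap_p\Z_{(p)}X=L$, and $f\in C(A)$.
\end{proof}

Commutation with the three kinds of basic operators gives at once:

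\begin{observation}\label{supports}
Let $f\in C(A)$, $x\in X$ and $f(x)=\sum_{i<m}c_iy_i$, where the $y_i\in X$ are distinct and the $c_i$ are non-zero. Then:
\begin{enumerate}
\item each $y_i$ has the same length as $x$;
\item if $x$ is finite, each $y_i$ satisfies the same atomic formulas as $x$;
\item $f(x\circ w)=\sum_{i<m}c_i\,(y_i\circ w)$ for every finite sequence $w$ of numbers below $\len(x)$.
\end{enumerate}
\end{observation}

Each $\sigma\in\Emb(A)$ acts on $L$ by $x\mapsto\sigma\circ x$, and this action commutes with the basic operators. So we have a ring homomorphism $\Z[\Emb(A)]\to C(A)$.

\begin{claim}\label{monoid}
Suppose that $A$ is well-orderable or that $\CC$ holds. Then the homomorphism $\Z[\Emb(A)]\to C(A)$ is bijective. Thus $\End(F(A))\cong\Z[\Emb(A)]$.
\end{claim}

\begin{proof}
Finitely many distinct embeddings take distinct values on some finite sequence, so the homomorphism is injective. Let $f\in C(A)$, and for $x\in X$ let $\nu(x)=|\supp(f(x))|$.
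\step{1}{$\nu$ is bounded on $A^{<\omega}$.}
[Why? Otherwise either hypothesis lets us choose $t_n\in A^{<\omega}$ with $\nu(t_n)\geq n$, for $n<\omega$. Let $x\in X$ be the concatenation of all the $t_n$. Each $t_n$ has the form $x\circ w$, so $\nu(x)\geq\nu(t_n)\geq n$ for all $n$ by \ref{supports}(3), which is absurd.]

\smallskip\noindent
Fix $t\in A^{<\omega}$ for which $m=\nu(t)$ is maximal, and write $f(t)=\sum_{i<m}c_it_i$ with distinct $t_i$ and non-zero $c_i$.
\step{2}{There are maps $\sigma_i:A\to A$, for $i<m$, such that for all $s\in A^{<\omega}$
$$f(t\conc s)=\sum_{i<m}c_i\,\big(t_i\conc(\sigma_i\circ s)\big).$$}
[Why? The element $f(t\conc s)$ has at most $m$ terms, and cutting them down to length $\len(t)$ gives $f(t)$, which has exactly $m$ terms. So $f(t\conc s)=\sum_{i<m}c_i(t_i\conc s_i)$ for uniquely determined $s_i$ of length $\len(s)$. When $s=(a)$, define $\sigma_i(a)$ by $s_i=(\sigma_i(a))$. For general $s$ and $k<\len(s)$, apply \ref{supports}(3) to the subsequence $t\conc(s(k))$ of $t\conc s$. As the $t_i$ are distinct, this gives $s_i(k)=\sigma_i(s(k))$.]
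\step{3}{Each $\sigma_i$ belongs to $\Emb(A)$.}
[Why? By $(*_2)$ and \ref{supports}(2), the sequences $s$ and $\sigma_i\circ s$ always satisfy the same atomic formulas.]

\smallskip\noindent
Let $f'=f-\sum_{i<m}c_i\sigma_i\in C(A)$. By $(*_2)$ and \ref{supports}(3), $f'$ vanishes on $A^{<\omega}$. If $f'(x)\neq0$ for some $x\in A^\omega$, take $n$ so large that the members of $\supp(f'(x))$ have distinct restrictions to $n$. Then $f'(x\restriction n)\neq0$ by \ref{supports}(3), a contradiction. So $f'=0$.
\end{proof}

\begin{claim}\label{noidem}
Let $E$ be a monoid, $\lambda$ an ordinal, and $\rho:E\to\Emb(\lambda,<)$ a monoid homomorphism such that $\rho(\sigma)=\id$ only for $\sigma=1$. Then $0$ and $1$ are the only idempotents of $\Z[E]$.
\end{claim}

\begin{proof}
The proof rests on one inequality.
\step{1}{If $\sigma,\tau\in E$ and $\tau\neq1$, then $\id\leq_\lex\rho(\sigma)<_\lex\rho(\sigma\tau)$.}
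[Why? By \ref{basic}(1), $\rho(\sigma)$ and $\rho(\tau)$ are pointwise at least the identity, and $\rho(\tau)$ exceeds it somewhere. Since $\rho(\sigma)$ is increasing, $\rho(\sigma)\circ\rho(\tau)$ is pointwise at least $\rho(\sigma)$ and exceeds it somewhere.]

\smallskip\noindent
In particular $\sigma\tau=1$ only if $\sigma=\tau=1$. So taking the coefficient of $1$ is a ring homomorphism $\Z[E]\to\Z$. Let $e$ be an idempotent. Replacing $e$ by $1-e$ if necessary, we may assume that $1\notin\supp(e)$. Suppose that $e\neq0$, and take $\sigma_*\in\supp(e)$ with $\rho(\sigma_*)$ least under $<_\lex$. By $(*_1)$, $\rho(\sigma\tau)>_\lex\rho(\sigma_*)$ for all $\sigma,\tau\in\supp(e)$. Thus $\sigma_*\notin\supp(e^2)$, contradicting $e^2=e$.
\end{proof}

\begin{claim}\label{hopf}
For every ordinal $\lambda>0$, the group $F(\lambda,<)$ is absolutely Hopfian.
\end{claim}

\begin{proof}
We argue in an arbitrary forcing extension, possibly the trivial one, keeping $X$, the basic operators and $F=F(\lambda,<)$ from the ground model. Neither \ref{coding} nor \ref{supports} used that $X$ contains all $\omega$-sequences, so both still apply. Hence a surjective endomorphism of $F$ is induced by some $f$ which commutes with the basic operators and maps $\Q X$ onto $\Q X$. We must show that $f$ is injective.

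For $n\leq\omega$ let $X_n$ consist of the members of $X$ of length $n$. By \ref{supports}(1), $f$ maps each $\Q X_n$ onto itself. Let $d(x)$ be the coefficient of $x$ in $f(x)$.
\step{1}{If $x\in X_\omega$, then for all large $n<\omega$ we have $d(x)=d(x\restriction n)$, and $y\restriction n\in\supp(f(x\restriction n))$ whenever $y\in\supp(f(x))$.}
[Why? For large $n$, restriction to $n$ is injective on $\supp(f(x))\cup\{x\}$. Use \ref{supports}(3).]
\step{2}{If $y\in\supp(f(x))$ and $i<\len(x)$, then $y(i)\geq x(i)$.}
[Why? By $(*_1)$ it suffices to treat finite $x$. Take a counterexample $(x,y,i)$ with $x$ finite and $x(i)$ least. Let $\zeta=y(i)<x(i)$ and $x'=x\conc(\zeta)$. By \ref{supports}(3), some $y'=y\conc(\eta)$ lies in $\supp(f(x'))$. Since $\zeta<x(i)$, \ref{supports}(2) gives $\eta<y(i)=\zeta$. So $(x',y',\len(x))$ is a counterexample with the smaller value $\zeta$.]
\step{3}{Let $0\neq v\in\Q X_n$, let $u$ be the $<_\lex$-least member of $\supp(v)$, and let $c$ be its coefficient. Then $\supp(f(v))$ has no member below $u$, and the coefficient of $u$ in $f(v)$ is $c\,d(u)$.}
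[Why? By $(*_2)$, $y\in\supp(f(x))$ implies $y\geq_\lex x$.]
\step{4}{$d(x)\neq0$ for all $x\in X$.}
[Why? Otherwise, by $(*_1)$, there are $n<\omega$ and a $<_\lex$-least $x\in X_n$ with $d(x)=0$. Take $v\in\Q X_n$ with $f(v)=x$, and let $u$ be as in $(*_3)$, so that $u\leq_\lex x$. If $u<_\lex x$, then $d(u)\neq 0$ and $u$ occurs in $f(v)$. If $u=x$, then $x$ does not occur in $f(v)$. Both are impossible.]

\smallskip\noindent
By $(*_3)$ and $(*_4)$, $f$ is injective on each $\Q X_n$, and so on $\Q X$.
\end{proof}

The first theorem now follows.

\begin{thmA}
For every infinite ordinal $\lambda$ there is a torsion-free group of size $\lambda^{\aleph_0}$, definable from $\lambda$, which is indecomposable and absolutely Hopfian. If $\CC$ holds, then every set injects into an indecomposable torsion-free group.
\end{thmA}

\begin{proof}
The group $F(\lambda,<)$ is indecomposable by Claims~\ref{monoid} and \ref{noidem}, and absolutely Hopfian by Claim~\ref{hopf}. It contains a copy of $X=\lambda^{\leq\omega}$. As $X$ is linearly ordered, each element of the group is coded canonically by a finite sequence from $\Q\times X\times 2$, and hence by one $\omega$-sequence from $\lambda$. By the Schr\"oder--Bernstein theorem the group has size $\lambda^{\aleph_0}$.

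Now assume $\CC$, and let $Y\subseteq V_\theta$ with $\theta$ a limit ordinal. Let $A$ be $V_\theta$ with all relations definable in $(V_\theta,\in)$ without parameters. Then $\Emb(A)$ is the monoid of elementary maps $V_\theta\to V_\theta$. By \ref{basic}(2), restriction to $\theta$ is a homomorphism as in Claim~\ref{noidem}. So $F(A)$ is indecomposable by Claim~\ref{monoid}, and $Y$ injects into it.
\end{proof}

\section{Endorigid and co-Hopfian abelian groups}

We turn to Theorem~\ref{thB}. Claim~\ref{bound} shows what a Berkeley cardinal does to a large group. For the converse, Claim~\ref{rigid} supplies rigid structures, and Claim~\ref{cohopf} extends the resulting endorigid groups to co-Hopfian ones.

\begin{claim}\label{bound}
Suppose that $\delta$ is proto-Berkeley and injects into the group $G$. Then $G$ is not co-Hopfian, and $G$ has an automorphism other than $\pm\id$.
\end{claim}

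\begin{proof}
Let $i:\delta\to G$ be injective. By Fact~\ref{factB}(2), for a large limit ordinal $\theta$ there is an elementary $j:V_\theta\to V_\theta$ which fixes $G$, its addition, $\delta$ and $i$, and whose least moved ordinal $\kappa$ is below $\delta$. Then $h=j\restriction G$ is an injective endomorphism of $G$, and $h(i(\xi))=i(j(\xi))$ for $\xi<\delta$.
\step{1}{$h$ is not surjective.}
[Why? If $j(x)=i(\kappa)$, then $x$ is in the range of $i$ by elementarity, say $x=i(\xi)$. Then $j(\xi)=\kappa$, which is impossible.]

\smallskip\noindent
As $h\in V_\theta$, we can form $h'=j(h)$, which is again an endomorphism of $G$.
\step{2}{$h'\circ h=h\circ h$ and $h'\neq h$.}
[Why? For $x\in G$ we have $h(h(x))=j(h(x))=j(h)(j(x))=h'(h(x))$. The least $\xi$ with $h(i(\xi))\neq i(\xi)$ is $\kappa$, so the least $\xi$ with $h'(i(\xi))\neq i(\xi)$ is $j(\kappa)>\kappa$.]

\smallskip\noindent
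Let $g=h\circ(h'-h)$. Then $g\neq0$, since $h$ is injective. Also $g\circ h=0$, and so $g^2=0$. Hence $\id+g$ is an automorphism different from $\id$. If it were $-\id$, composing with $h$ would give $h=-h$. Then $2G=0$ and $-\id=\id$, a contradiction.
\end{proof}

\begin{claim}\label{rigid}
Assume that $\CC$ holds and that there is no Berkeley cardinal. Then every set $Y$ is contained in an infinite structure $A$ with $\Emb(A)=\{\id\}$.
\end{claim}

\begin{proof}
Call a transitive set $M$ \emph{$\beta$-rigid} if $\beta\subseteq M$ and every elementary $j:M\to M$ fixes all ordinals below $\beta$. By Fact~\ref{factB}(1) no cardinal is proto-Berkeley, so for every ordinal $\beta$ there is a $\beta$-rigid set.

Let $\theta_0$ be a limit ordinal with $Y\subseteq V_{\theta_0}$. Let $\theta_{n+1}$ be the least limit ordinal above $\theta_n$ such that some member of $V_{\theta_{n+1}}$ is $\theta_n$-rigid, and let $\theta=\sup_n\theta_n$. By $\CC$, choose a $\theta_n$-rigid $M_n\in V_\theta$ for each $n$. Let $A$ be $V_\theta$ with all relations definable in $(V_\theta,\in)$ from finitely many of the $M_n$.

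Any $j\in\Emb(A)$ is elementary and fixes each $M_n$, so it restricts to an elementary map $M_n\to M_n$. Therefore $j$ fixes all ordinals below $\theta$, and $j=\id$ by \ref{basic}(2).
\end{proof}

In the next claim the endomorphisms of the torsion subgroup that extend to the whole group are forced to be integers modulo small maps. This method goes back to Crawley \cite{Crawley} and Pierce \cite{Pierce}, and a version of it is used in \cite{AGS1}. Here the extension is given by a formula.

\begin{claim}\label{cohopf}
Let $A$ be a structure with at least two elements such that $F(A)$ is endorigid. Then $A$ injects into a co-Hopfian group.
\end{claim}

\begin{proof}
We use the notation of Definition~\ref{defF}, with $F=F(A)$. Fix $a\in A$, and for $x\in X$ let $S_x=\{n<\len(x):x(n)=a\}$. Every subset of $\omega$ has the form $S_x$.

For each prime $p$ and each $n\geq1$ let $e_{p,n}$ generate a cyclic group of order $p^n$. Let $P$ be the product of all these groups, and let $B\leq P$ be their direct sum. For $S\subseteq\omega$ and $k<\omega$ put
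$$b(p,S,k)=\sum\{p^{n-k}e_{p,n}: n\in S,\ n>k\}\in P.$$
Directly from this definition we get:
\step{1}{$b(p,S,0)=0$, and for $m\geq k$
$$b(p,S,k)-p^{m-k}\,b(p,S,m)=\sum\{p^{n-k}e_{p,n}:n\in S,\ k<n\leq m\}\in B.$$}
\step{2}{There is a homomorphism $\pi:F\to P/B$ which vanishes on $L\oplus L$ and satisfies $\pi(p^{-k}u_{p,x})=b(p,S_x,k)+B$ for all $p$, $x$ and $k$.}
[Why? Since $U_p$ is a direct summand of $L\oplus L$, the $p$-component of the torsion group $F/(L\oplus L)$ is $\Z[1/p]U_p/U_p$. This is the direct sum, over $x\in X$, of the Pr\"ufer groups generated by the cosets of the $p^{-k}u_{p,x}$. By $(*_1)$ the proposed values satisfy the defining relations of these groups.]

\smallskip\noindent
Define
$$G=\{(b,v)\in P\oplus F: b+B=\pi(v)\}.$$
Then $G$ contains $0\oplus(L\oplus L)$, so $A$ injects into $G$. The projection $G\to F$ is onto and its kernel is $B\oplus0$, which we identify with $B$. Thus $B$ is the torsion subgroup of $G$.

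Let $f\in\End(G)$ be injective. On $G/B\cong F$ it induces multiplication by some integer $r$. So $\varphi=f-r\cdot\id$ maps $G$ into $B$.
\step{3}{For each $p$ and each $k\geq1$, the element $z_n=\varphi(p^{n-k}e_{p,n})$ is zero for all but finitely many $n>k$.}
[Why? Suppose not. Each $z_n$ lies in the $p$-component of $B$ and is divisible there by $p^{n-k}$. So it has finitely many non-zero coordinates, all at places $(p,l)$ with $l>n-k$. By recursion, always taking the least suitable $n$, we obtain an infinite set $S$ of numbers above $k$ such that the $z_n$ with $n\in S$ are non-zero and have pairwise disjoint supports. Take $x\in X$ with $S_x=S$, and let $y_m=(b(p,S,m),p^{-m}u_{p,x})\in G$. By $(*_1)$, for $m\geq k$,
$$\varphi(y_k)=\sum\{z_n:n\in S,\ n\leq m\}+p^{m-k}\varphi(y_m).$$
Suppose that $n\in S$ and that $z_n$ has a non-zero coordinate at $(p,l)$. For $m\geq\max(n,k+l)$ the last term above has coordinate $0$ at $(p,l)$, so $\varphi(y_k)$ has a non-zero coordinate there. Hence $\varphi(y_k)$ has infinite support, contradicting $\varphi(y_k)\in B$.]
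\step{4}{$\varphi(B[m])$ is finite for every $m\geq1$.}
[Why? We may assume $m=p^k$. The group $B[p^k]$ is generated by the $e_{p,n}$ with $n\leq k$ and the $p^{n-k}e_{p,n}$ with $n>k$. By $(*_3)$ its image is a finitely generated torsion group.]
\step{5}{$r=\pm1$.}
[Why? For each $p$ the group $B[p]$ is infinite, so by $(*_4)$ there is a non-zero $b\in B[p]$ with $\varphi(b)=0$. Then $rb=f(b)\neq0$, so $p$ does not divide $r$.]
\step{6}{$f(B)=B$.}
[Why? Fix $m\geq1$ and let $K=\varphi(B[m])\leq B[m]$. The injective map $f=r\cdot\id+\varphi$ sends the finite group $K$ into itself, hence onto itself. It induces $\pm\id$ on $B[m]/K$. So $f(B[m])=B[m]$.]

\smallskip\noindent
Since $f$ maps $B$ onto $B$ and induces $\pm\id$ on $G/B$, it is surjective.
\end{proof}

\begin{remark}
The proof of Claim~\ref{cohopf} uses no cardinal arithmetic, which may look at odds with the non-existence statement \cite[Theorem~1.2]{PS}. We do not use that statement, and we cannot follow its proof in the arXiv version, where step $(*_9)(a)$ in Section~4 calls for an endomorphism of a finite group that is injective but not surjective.
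\end{remark}

\begin{thmB}
Assume $\CC$. The following are equivalent:
\begin{enumerate}
\item[(a)] there are arbitrarily large endorigid groups;
\item[(b)] there are arbitrarily large groups with no automorphisms except $\pm\id$;
\item[(c)] there are arbitrarily large co-Hopfian groups;
\item[(d)] there is no Berkeley cardinal.
\end{enumerate}
If they hold, then every set injects into an endorigid group and into a co-Hopfian group. Each of (a), (b), (c) implies (d) even without $\CC$.
\end{thmB}

\begin{proof}
Clause (a) implies (b), as the units of $\Z$ are $\pm1$. Each of (b) and (c) implies (d) by Claim~\ref{bound}. None of this uses $\CC$. Assume $\CC$ and (d), let $Y$ be a set, and take $A\supseteq Y$ as in Claim~\ref{rigid}. By Claim~\ref{monoid} the group $F(A)$ is endorigid, and $Y$ injects into it. By Claim~\ref{cohopf}, $Y$ also injects into a co-Hopfian group.
\end{proof}

\section{Non-existence of indecomposable abelian groups of size $\aleph_1$}

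It remains to prove Theorem~\ref{thC}. Claim~\ref{idem} is purely algebraic and turns a suitable sequence of endomorphisms into a projection. Claim~\ref{shifts} uses determinacy to find $\aleph_1$ such sequences.

The relations in Claim~\ref{idem}(a) are the semi-cosimplicial identities, and step $(*_1)$ of its proof is the usual computation showing that a coboundary operator has square zero. For other uses of these identities in connection with increasing maps see \cite{EGK,GuSn}.

\begin{claim}\label{idem}
Let $(h_n:n<\omega)$ be endomorphisms of a group $G$ such that:
\begin{enumerate}
\item[(a)] $h_{n+1}h_m=h_mh_n$ whenever $m\leq n$;
\item[(b)] each $x\in G$ is fixed by all but finitely many $h_n$.
\end{enumerate}
Then the following formula defines an idempotent endomorphism of $G$:
$$e(x)=\sum_{k<\omega}\big(h_{2k+1}(x)-h_{2k}(x)\big).$$
\end{claim}

\begin{proof}
By (b) the sum has only finitely many non-zero terms, so $e\in\End(G)$. Let $D_n=\sum_{m\leq n}(-1)^mh_m$.
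\step{1}{$D_{n+1}D_n=0$.}
[Why? The product is the sum of the terms $(-1)^{l+m}h_lh_m$ with $l\leq n+1$ and $m\leq n$. The map $(l,m)\mapsto(m,l-1)$ is a bijection from the pairs with $l>m$ onto the remaining pairs. By (a), corresponding terms cancel.]

\smallskip\noindent
Given $x\in G$, let $y=e(x)$, and take an odd $n$ such that $h_m$ fixes both $x$ and $y$ for all $m>n$. Then $y=-D_n(x)$, so $D_{n+1}(y)=0$ by $(*_1)$. As $n+2$ is odd,
$$e(y)=-D_{n+2}(y)=-D_{n+1}(y)+h_{n+2}(y)=y.$$
Thus $e^2=e$.
\end{proof}

\begin{notation}
For $n<\omega$ let $s_n:\omega\to\omega$ be the increasing map whose range omits only $n$. For $m\leq n$ we have $s_{n+1}s_m=s_ms_n$, since both sides are increasing maps whose range omits exactly $m$ and $n+1$.
\end{notation}

\begin{claim}\label{shifts}
Assume $\AD$ and let $G$ be a group of size $\aleph_1$. There are endomorphisms $h_{\alpha,n}$ of $G$ and pairwise distinct elements $x_{\alpha,k}\in G$, for $\alpha<\omega_1$ and $n,k<\omega$, such that:
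\begin{enumerate}
\item[(a)] $h_{\alpha,n+1}h_{\alpha,m}=h_{\alpha,m}h_{\alpha,n}$ whenever $m\leq n$;
\item[(b)] $h_{\alpha,n}$ commutes with $h_{\beta,m}$ whenever $\alpha\neq\beta$;
\item[(c)] each $x\in G$ is fixed by $h_{\alpha,n}$ for all but finitely many pairs $(\alpha,n)$;
\item[(d)] $h_{\alpha,n}(x_{\alpha,k})=x_{\alpha,s_n(k)}$, and $h_{\alpha,n}(x_{\beta,k})=x_{\beta,k}$ for $\beta\neq\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that the underlying set of $G$ is $\omega_1$. Let $Z$ be the graph of its addition, and let $N$ and $I$ be as in Fact~\ref{factAD}. Then $Z$ is definable in $N$ from a finite $I_0\subseteq I$. Let $(\iota_\xi:\xi<\omega_1)$ list in increasing order the members of $I\cap\omega_1$ that lie above all members of $I_0\cap\omega_1$. Put $x_{\alpha,k}=\iota_{\omega\cdot\alpha+k}$.

Let $\pi_{\alpha,n}:I\to I$ send $x_{\alpha,k}$ to $x_{\alpha,s_n(k)}$ for each $k$, and fix the other members of $I$. This map is increasing, so it extends to a unique elementary $j_{\alpha,n}:N\to N$.
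\step{1}{$h_{\alpha,n}=j_{\alpha,n}\restriction\omega_1$ is an endomorphism of $G$.}
[Why? The map $j_{\alpha,n}$ fixes $I_0$ pointwise. So it fixes $Z$, and also $\omega_1$, which is definable from $Z$.]
\step{2}{Clauses (a), (b) and (d) hold.}
[Why? Clause (d) holds by definition. The maps $\pi_{\alpha,n}$ satisfy the identities in (a) and (b), and an elementary map $N\to N$ is determined by its restriction to $I$.]
\step{3}{Clause (c) holds.}
[Why? Each $x\in G$ is definable in $N$ from a finite subset of $I$. The element $x_{\alpha,k}$ is moved only by the $\pi_{\alpha,n}$ with $n\leq k$, and members of $I$ not of this form are never moved. So all but finitely many $j_{\alpha,n}$ fix that finite set pointwise, and hence fix $x$.]
\end{proof}

\begin{thmC}
Under $\AD$, every group of size $\aleph_1$ is a direct sum of $\aleph_1$ non-zero subgroups. Hence, if $\ZF+\AD$ is consistent, then $\ZF+\DC$ does not prove that there is an indecomposable group of size $\aleph_1$.
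\end{thmC}

\begin{proof}
Let $G$ have size $\aleph_1$, and take $h_{\alpha,n}$ and $x_{\alpha,k}$ as in Claim~\ref{shifts}. For $\alpha<\omega_1$ let $e_\alpha$ be the idempotent which Claim~\ref{idem} attaches to $(h_{\alpha,n}:n<\omega)$. By \ref{shifts}(b) the $e_\alpha$ commute with each other. By \ref{shifts}(c), for each $x\in G$ the set $t(x)=\{\alpha:e_\alpha(x)\neq0\}$ is finite. For finite $s\subseteq\omega_1$ let
$$G_s=\{x\in G: e_\alpha(x)=x\text{ for }\alpha\in s,\text{ and }e_\alpha(x)=0\text{ for }\alpha\notin s\}.$$
\step{1}{$G=\bigoplus_sG_s$.}
[Why? For finite sets $s\subseteq t$ let $e_{s,t}=\prod_{\alpha\in s}e_\alpha\prod_{\alpha\in t\setminus s}(\id-e_\alpha)$. Every $x\in G$ is the sum of the elements $e_{s,t(x)}(x)$ for $s\subseteq t(x)$, and $e_{s,t(x)}(x)\in G_s$. The sum of the $G_s$ is direct because $e_{s,t}$ is the identity on $G_s$ and vanishes on $G_{s'}$ for every other $s'\subseteq t$.]
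\step{2}{$G_{\{\alpha\}}\neq0$ for every $\alpha<\omega_1$.}
[Why? By \ref{shifts}(d) we have $e_\alpha(x_{\alpha,0})=x_{\alpha,0}-x_{\alpha,1}\neq0$, the difference being taken in $G$. This element is fixed by $e_\alpha$. For $\beta\neq\alpha$ it is fixed by every $h_{\beta,n}$, so $e_\beta$ sends it to $0$.]

\smallskip\noindent
There are $\aleph_1$ finite subsets of $\omega_1$, so exactly $\aleph_1$ of the $G_s$ are non-zero. This proves the first assertion. The second follows because $\AD$ implies that $L(\mathbb{R})$ satisfies $\ZF+\AD+\DC$ \cite{Kechris}.
\end{proof}

\begin{remark}
Some large cardinal strength is unavoidable in Theorem~\ref{thC}. Suppose that in the constructible universe $\mathbf{L}$ no cardinal $\leq\lambda=\omega_1^V$ is $\omega$-Erd\H{o}s. By \cite[Section~5]{GS}, there is a group $G$ which in $\mathbf{L}$ has size $\lambda$ and is absolutely endorigid. Let $H$ be generic over $V$ for the collapse of $\lambda$ to $\omega$. A decomposition of $G$ in $V$ would persist in $V[H]$, and by $\Sigma^1_1$-absoluteness $G$ would then be decomposable in $\mathbf{L}[H]$. So in $V$ the group $G$ is indecomposable and has size $\aleph_1$.
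\end{remark}

\end{document}
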